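\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\SSS}{\mathcal S}
\newcommand{\Ra}{\mathcal R}
\newcommand{\Ma}{\mathcal M}
\newcommand{\Ha}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\loc}{\operatorname{loc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The pullback in negative orders]{Pullback of distributions with Sobolev wave front in a fixed conic set: negative orders and the range of exponents for generic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

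\begin{abstract}
We study the pairs $(r_1,r_2)\in\RR^2$ for which the pullback $f^*:\DD'^{r_2}_L\to\DD'^{r_1}_{f^*L}$ by a smooth map from dimension $m$ to dimension $n$ is continuous. The theorem of Pilipovi\'c and Prangoski requires $r_2>0$ unless $f$ is a submersion. We replace their lower bound on $r_2$ by one that involves the second derivatives of $f$. For an open dense set of maps it reads $r_2>(n-m)/2$, and it is optimal for each of them that is not a submersion. For these maps we determine the range of exponents with $r_1<0$, and the whole range if $f'$ never vanishes, up to the extreme points of a convex set. In particular, if $m>n$ and $\binom{m-n}{2}\geq n$, a generic map loses no derivatives down to an explicit negative order. We also show that for general maps the range is not a bi-Lipschitz invariant.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:O\to U$ be a smooth map between open subsets of $\RR^m$ and $\RR^n$. H\"ormander \cite[Theorem 8.2.4]{H1} defined $f^*u$ for every distribution $u$ whose wave front set misses the set $\mathcal N_f$ of normals of $f$; see \cite{BDH} for the continuity of this operation. Pilipovi\'c and Prangoski \cite{PP} introduced a topology on the space $\DD'^r_L(U)$ of distributions with $WF^r(u)\subseteq L$. Assuming $L\cap\mathcal N_f=\emptyset$, they proved \cite[Theorem 3.21]{PP} that
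\begin{equation}\label{pull}
f^*:\DD'^{r_2}_L(U)\to\DD'^{r_1}_{f^*L}(O)
\end{equation}
is continuous when $r_2-r_1>n/2$ and $r_2>n/2$. For constant rank $k\geq1$ their conditions are $r_2-r_1\geq(n-k)/2$ and $r_2>(n-k)/2$, and for submersions only $r_2\geq r_1$. The constant rank case has since been carried over to $L^p$-Sobolev spaces \cite{PPT}, and products are treated in \cite{T}.

In these pullback theorems, one critical point of $f$ excludes all $r_2\leq0$, and taking $r_1$ negative does not allow a smaller $r_2$. This article is about the negative orders, where cancellation becomes decisive. Denote by $\Ra(f)$ the set of all $(r_1,r_2)\in\RR^2$ for which the pullback of smooth functions extends to a continuous map \eqref{pull} for every closed conic $L$ with $L\cap\mathcal N_f=\emptyset$. Call $(x,\eta)$ a \emph{normal pair} if $\eta\neq0$ and ${}^tf'(x)\eta=0$, and consider
$$
\Ha_f(x,\eta):=\begin{pmatrix}(\eta\cdot f)''(x)&{}^tf'(x)\\ f'(x)&0\end{pmatrix}.
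$$
Let $k$ be the least rank of $f'$. Let $q$ be the least rank of the first $m$ rows of $\Ha_f$ over all normal pairs, with $q=\infty$ if there are none. We prove the following.
\begin{itemize}
\item[$(i)$] For every smooth map, $(r_1,r_2)\in\Ra(f)$ whenever
$$
r_2-r_1\geq(n-k)/2\quad\text{and}\quad r_2>(n-q)/2 .
$$
\end{itemize}
We always have $q\geq k$, and $q=\infty$ for submersions, so this contains all three cases of \cite[Theorem 3.21]{PP}. We call $f$ \emph{non-degenerate} if $q\geq m$. Such maps form an open dense set in all dimensions; for $n=1$ they are the Morse functions.

For $K\subset\subset O$, put
$$
\mm_K(\rho,\delta):=\sup\{|E|\,:\,E\subseteq K\text{ Borel},\ \diam E\leq\delta,\ \diam f(E)\leq\rho\}.
$$
Let $\Ma(f)$ be the convex set of all $(r_1,r_2)$ such that $r_2>(n-m)/2$ and, for every $K\subset\subset O$,
\begin{equation}\label{two}
\mm_K(\rho,\delta)\leq C_K\,\rho^{\,n-2(r_2-r_1)}\delta^{-2r_1},\qquad 0<\rho\leq\delta\leq1 .
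\end{equation}
\begin{itemize}
\item[$(ii)$] If $f$ is non-degenerate and not a submersion, then
$$
\Ma(f)\setminus\{\text{extreme points of }\Ma(f)\}\ \subseteq\ \Ra(f)\ \subseteq\ \Ma(f).
$$
When $k=0$, the second inclusion is asserted only for $r_1\leq0$.
\item[$(iii)$] If $m>n$ and $\binom{m-n}2\geq n$, then for a generic map which is not a submersion, $\Ra(f)$ is the polygon
$$
r_2>(n-m)/2,\qquad 2r_2-r_1\geq n-(m+k)/2,\qquad r_2\geq r_1,
$$
possibly without one vertex. If $2\leq m\leq n$ and $3m<2n+4$, we compute $\Ra(f)$ for generic non-immersions with no exceptional point.
\end{itemize}
For example, a generic map $\RR^{10}\to\RR^3$ with critical points loses no derivatives when $r_2>-3$, and its pullback exists exactly when $r_2>-7/2$. The theorem in \cite{PP} requires $r_2>3/2$ and loses more than $3/2$ derivatives.

One would like to have $(ii)$ at the extreme points and for all smooth maps. Both extensions are false.
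\begin{itemize}
\item[$(iv)$] Two Morse functions with the same $\Ma(f)$ can behave differently at an extreme point. Two polynomials which differ by a bi-Lipschitz change of variables can have ranges with different interiors.
\end{itemize}
Thus no bi-Lipschitz invariant condition on sizes of sets describes the negative orders for all smooth maps. We do not give a general criterion at the extreme points, nor the exact range for degenerate maps.

Some parts of this picture are classical. For $r_1\geq0$, \eqref{two} reduces to its case $\delta=1$, the ball growth condition for $f_*(dx)$ known from trace inequalities \cite[Chapter 7]{AH}; see \cite{GHS} for the integrability of such measures. Away from the normals, $f^*$ is a Fourier integral operator, and the losses caused by singular projections are discussed in \cite[Section 25.3]{H4} and \cite{GS}. At the normals, however, the canonical relation meets the zero section. For non-degenerate $f$ and a fixed test function $\phi$, the push-forward $f_*\phi$ is locally a sum of Lagrangian distributions \cite[Section 25.1]{H4}, which explains the number $(n-m)/2$. To our knowledge, the range for $r_1<0$ and the role of the second scale $\delta$ are new.

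Our main estimate adapts the $TT^*$ argument of H\"ormander \cite{H73}. It shows that, between frequency $\lambda$ on $U$ and frequency $\mu\leq\lambda$ on $O$, two points interact only if they lie within $\mu/\lambda$ of each other and their images lie within $1/\lambda$. The converse uses test functions of Knapp type.

Section \ref{s2} fixes the notation. Section \ref{s3} proves $(i)$ and $(ii)$, and Section \ref{s4} transfers them to vector bundles. We derive $(iii)$ in Section \ref{s5} and $(iv)$ in Appendix \ref{app}.

\section{Preliminaries}\label{s2}

We follow the notation of \cite{PP}. Thus $\langle x\rangle=(1+|x|^2)^{1/2}$,
$$
\mathcal N_f=\{(f(x),\eta):{}^tf'(x)\eta=0\},\qquad f^*L=\{(x,{}^tf'(x)\eta):(f(x),\eta)\in L\}.
$$
The topology of $\DD'^r_L(U)$ is given by the continuous seminorms on $\DD'(U)$ and by $\mathfrak p_{r;\varphi,V}(u)=\|\langle\cdot\rangle^r\mathcal F(\varphi u)\|_{L^2(V)}$, where $\varphi\in\DD(U)$ and $V$ is a closed cone with $(\supp\varphi\times V)\cap L=\emptyset$. This space is complete and $\DD(U)$ is dense in it \cite[Corollary 3.10, Proposition 3.13]{PP}, so continuous extensions of $f^*$ are unique. For $L=\emptyset$ it is $H^r_{\loc}(U)$. Constants $C,c>0$ never depend on the scales $\rho,\delta,\lambda,\mu$.

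\subsection{The function $\mm_K$}
For a subspace $Z\subseteq\RR^m$, define $\mm^Z_K$ like $\mm_K$, but using sets $E$ that lie in a translate of $Z$ and their $(\dim Z)$-dimensional measure. Cutting source and target into cubes gives, for $M>m+n$ and all $x,y$,
\begin{gather}
\int_{K\cap(x+Z)}\Big\langle\frac{x'-x}\delta\Big\rangle^{-M}\Big\langle\frac{f(x')-y}\rho\Big\rangle^{-M}dx'\leq C\,\mm^Z_K(\rho,\delta),\label{tails}\\
\mm_K(\rho,1)\leq C\delta^{-m}\mm_K(\rho,\delta),\qquad\delta\leq1.\label{cover}
\end{gather}
Likewise, multiplying $\rho$ or $\delta$ by a constant changes $\mm_K$ by a bounded factor. As $\mm_K$ is subadditive in $K$, condition \eqref{two} is local and independent of coordinates.

If $f'(x_0)_{|Z}$ has rank at least $k$ and $K$ is a small ball about $x_0$, then
\begin{equation}\label{rank}
\mm^Z_K(\rho,\delta)\leq C\rho^k\delta^{\dim Z-k}.
\end{equation}
Indeed, $|f(x+z)-f(x)|\geq c|z|$ when $x,x+z\in K$ and $z$ lies in a suitable $k$-dimensional subspace of $Z$, and Fubini's theorem applies.

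\subsection{Non-degenerate maps}
At a normal pair, the first $m$ rows of $\Ha_f$ have the same rank as the map
\begin{equation}\label{map}
v\mapsto\big((\eta\cdot f)''(x)v,\ f'(x)v\big).
\end{equation}
The kernel of this map is independent of coordinates, and hence so is $q$. The same holds for
\begin{equation}\label{border}
\rank\Ha_f(x,\eta)=2\rank f'(x)+\rank\big((\eta\cdot f)''(x)_{|\ker f'(x)}\big),
\end{equation}
where the last term is the rank of the restricted quadratic form.

\begin{lemma}\label{generic}
The non-degenerate maps are open and dense in the Whitney $\mathcal C^\infty$ topology.
\end{lemma}

\begin{proof}
Degeneracy at $x$ means that $f'(x)v=0$, ${}^tf'(x)\eta=0$ and $(\eta\cdot f)''(x)v=0$ for some unit vectors $v,\eta$. For fixed $v,\eta$ these are $(m+n-1)+m$ independent linear conditions on the $2$-jet. The pair $(v,\eta)$ runs through a compact manifold of dimension $m+n-2$. So the degenerate jets form a closed semi-algebraic set of codimension at least $m+1$, and Thom's transversality theorem \cite[Chapter II]{GG} applies.
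\end{proof}

\section{Pullback by smooth maps: dyadic estimates and the range of exponents}\label{s3}

\subsection{Reduction to local Sobolev spaces}

\begin{lemma}\label{reduce}
The pair $(r_1,r_2)$ belongs to $\Ra(f)$ if and only if $f^*$ extends to a continuous map $H^{r_2}_{\loc}(U)\to H^{r_1}_{\loc}(O)$.
\end{lemma}

\begin{proof}
Necessity is the case $L=\emptyset$. Conversely, let $L\cap\mathcal N_f=\emptyset$. By density and completeness, it suffices to bound $\mathfrak p(f^*u)$ for smooth $u$ and each defining seminorm $\mathfrak p$ of $\DD'^{r_1}_{f^*L}(O)$. If $\mathfrak p=\mathfrak p_{r_1;\varphi,V}$, set $K=\supp\varphi$. If $\mathfrak p$ is the supremum over a bounded subset of some $\DD_K$, set $V=\{0\}$. Then
$$
\Lambda(K):=\{(f(x),\eta):x\in K,\ \eta\neq0,\ {}^tf'(x)\eta\in V\cup\{0\}\}
$$
is closed, conic, has compact base and misses $L$. Choose a properly supported $A\in\Psi^0(U)$ of order $-\infty$ near $L$, such that $\operatorname{Id}-A$ is of order $-\infty$ in an open conic set $W\supseteq\Lambda(K)$. By \cite[Proposition 5.1]{PP}, the maps
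$$
A:\DD'^{r_2}_L(U)\to H^{r_2}_{\loc}(U),\qquad \operatorname{Id}-A:\DD'(U)\to\DD'^{r}_{W^c}(U),\quad r\in\RR,
$$
are continuous. The hypothesis therefore bounds $\mathfrak p(f^*Au)$.

By compactness, $\Lambda(O')\subseteq W$ for some open $O'\supseteq K$. Hence $W^c$ misses the normals of $f_{|O'}$, and its pullback misses $O'\times V$. Applying \cite[Theorem 3.21]{PP} to $f_{|O'}$ with $r$ large bounds $\mathfrak p(f^*(u-Au))$.
\end{proof}

\subsection{Dyadic estimates}
For $\lambda,\mu\geq1$ we write
$$
\rho=1/\lambda,\qquad\delta=\mu/\lambda,\qquad\|g\|_{M,\mu}=\sum_{|\alpha|\leq M}\mu^{-|\alpha|}\|\partial^\alpha g\|_{L^2}.
$$

\begin{lemma}\label{core}
Let $x_0\in O$, $\omega_0\in\RR^n\setminus\{0\}$ and let $M>m+n$ be an integer. There are a closed ball $K$ about $x_0$ and a neighbourhood $W$ of $\omega_0$ such that
\begin{equation}\label{TT}
\int_{\lambda W}\Big|\int e^{i\eta\cdot f(x)}g(x)\,dx\Big|^2d\eta\leq C\lambda^n\,b\,\|g\|^2_{M,\mu},\qquad g\in\DD_K,\ 1\leq\mu\leq\lambda,
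\end{equation}
in each of the following cases:
\begin{itemize}
\item[$(i)$] the map \eqref{map} at $(x_0,\omega_0)$ is injective on the subspace $Z$, and $b=\mm^Z_K(\rho,\delta)$;
\item[$(ii)$] ${}^tf'(x_0)\omega_0\neq0$, and $b=\delta^M\mm_K(\rho,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $a\in\DD(\RR^n)$ supported near $\omega_0$ with $a\geq\mathbf 1_W$, and put $G=\sum_{|\alpha|\leq M}\mu^{-|\alpha|}|\partial^\alpha g|$.

$(i)$ Set $\Phi_z(x,\omega)=\omega\cdot(f(x+z)-f(x))$. By the Cauchy--Schwarz inequality in the variables orthogonal to $Z$, the left side of \eqref{TT} is at most $C\lambda^n\int_Z|J(z)|\,dz$, where
$$
J(z)=\iint e^{i\lambda\Phi_z(x,\omega)}a(\omega)\,g(x+z)\overline{g(x)}\,dx\,d\omega .
$$
We have
$$
\nabla_{x,\omega}\Phi_z=\int_0^1\big((\omega\cdot f)''(x+tz)z,\ f'(x+tz)z\big)\,dt .
$$
If $K$ and $\supp a$ are small, then $|\nabla_{x,\omega}\Phi_z|\geq c|z|$ on the support of the integrand, for all $z\in Z$. All derivatives of $\Phi_z$ in $(x,\omega)$ are $O(|z|)$.

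For $|z|\geq\delta$, integrate by parts $M$ times with $(i\lambda)^{-1}|\nabla\Phi_z|^{-2}\nabla\Phi_z\cdot\nabla_{x,\omega}$. The amplitude becomes
$$
(\lambda|z|)^{-M}\sum_{|\alpha|+|\beta|\leq M}a_{\alpha\beta}(x,z,\omega)\,\partial^\alpha g(x+z)\overline{\partial^\beta g(x)},
$$
where the $a_{\alpha\beta}$ vanish for $\omega\notin\supp a$ and are bounded together with each of their $\omega$-derivatives. The derivatives of $g$ cost at most $\mu^M$, and $\mu/(\lambda|z|)=\delta/|z|$. For $|z|<\delta$ we keep the original amplitude. As $\Phi_z$ is linear in $\omega$, integration in $\omega$ gives, in both cases,
$$
|J(z)|\leq C\int\Big\langle\frac z\delta\Big\rangle^{-M}\Big\langle\frac{f(x+z)-f(x)}\rho\Big\rangle^{-M}G(x+z)G(x)\,dx .
$$
Now use $2G(x+z)G(x)\leq G(x+z)^2+G(x)^2$, the symmetry of the kernel, and \eqref{tails}.

$(ii)$ The left side of \eqref{TT} is at most
$$
\lambda^n\iiint e^{i\lambda\omega\cdot(f(x')-f(x))}a(\omega)g(x')\overline{g(x)}\,dx'dx\,d\omega .
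$$
Here $|{}^tf'(x')\omega|\geq c$, so $M$ integrations by parts in $x'$ gain the factor $\delta^M$. Integrate in $\omega$ and finish as before, using \eqref{tails} with $Z=\RR^m$ and $1$ in place of $\delta$.
\end{proof}

Let $\operatorname{Id}=\sum\Delta_\lambda$, $\lambda=1,2,4,\ldots$, be a Littlewood--Paley decomposition. The symbol of $\Delta_\lambda$ is supported in $|\eta|\leq2\lambda$, and also in $|\eta|\geq\lambda/2$ if $\lambda>1$. For $\varphi\in\DD(O)$, let $N_\varphi(\lambda,\mu)$ be the norm of
$$
L^2(\RR^n)\to L^2(\RR^m),\qquad u\mapsto\Delta_\mu(\varphi f^*\Delta_\lambda u).
$$

\begin{proposition}\label{dyadic}
For each $\varphi\in\DD(O)$ there is $K\subset\subset O$ such that:
\begin{itemize}
\item[$(i)$] $N_\varphi(\lambda,\mu)^2\leq C_M\delta^{-M}\lambda^n\mm_K(\rho,1)$ for $\mu\geq\lambda$ and every $M$;
\item[$(ii)$] $N_\varphi(\lambda,\mu)^2\leq C_p\lambda^{n-k}\delta^{p-k}$ for $\mu<\lambda$ and every real $p\leq q$;
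\item[$(iii)$] $N_\varphi(\lambda,\mu)^2\leq C\lambda^n\mm_K(\rho,\delta)$ for $\mu<\lambda$, if $f$ is non-degenerate.
\end{itemize}
\end{proposition}

\begin{proof}
If $w$ has spectrum in $|\eta|\leq2\lambda$, then $|w|^2\leq C|w|^2*\lambda^n\langle\lambda\,\cdot\rangle^{-M}$. By \eqref{tails},
$$
\int_K|w\circ f|^2dx\leq C\lambda^n\mm_K(\rho,1)\|w\|_{L^2}^2 .
$$
Each derivative of $\varphi f^*\Delta_\lambda u$ costs at most a factor $C\lambda$, and $(i)$ follows.

For $(ii)$ and $(iii)$, a partition of unity lets us assume that $\varphi$ is supported near a point $x_0$. If $g=\varphi\,\overline{\Delta_\mu v}$, then $\|g\|_{M,\mu}\leq C\|v\|_{L^2}$. By duality and Plancherel's theorem, it suffices to estimate the integral in \eqref{TT} over $\lambda/2\leq|\eta|\leq2\lambda$. Cover $1/2\leq|\omega|\leq2$ by finitely many sets $W$ from Lemma \ref{core}.

If $(x_0,\omega_0)$ is not a normal pair, use case $(ii)$ of the lemma with $M$ large, together with \eqref{rank} or \eqref{cover}. If it is a normal pair, use case $(i)$ with $Z$ a complement of the kernel of \eqref{map}. Then $\dim Z\geq q$, and $f'(x_0)_{|Z}$ has rank at least $k$, so \eqref{rank} yields $(ii)$. For non-degenerate $f$ we have $Z=\RR^m$, which yields $(iii)$.
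\end{proof}

Call $(r_1,r_2)$ \emph{dyadically admissible} if $N_\varphi(\lambda,\mu)\leq C_\varphi\lambda^{r_2}\mu^{-r_1}$ for all $\varphi,\lambda,\mu$. The next lemma is a standard instance of real interpolation.

\begin{lemma}\label{sum}
If $(r_1+a,r_2+b)$ and $(r_1-a,r_2-b)$ are dyadically admissible and $ab\neq0$, then $(r_1,r_2)\in\Ra(f)$.
\end{lemma}

\begin{proof}
We have $2^{jr_1-lr_2}N_\varphi(2^l,2^j)\leq C2^{-|aj-bl|}$. This matrix has bounded row and column sums. Schur's test gives $\|\varphi f^*u\|_{H^{r_1}}\leq C\|u\|_{H^{r_2}}$ for $u\in\SSS(\RR^n)$, and Lemma \ref{reduce} applies.
\end{proof}

\subsection{Arbitrary smooth maps}

\begin{theorem}\label{all}
Let $f:O\to U$ be smooth and let $L$ be a closed conic set with $L\cap\mathcal N_f=\emptyset$. If $r_2-r_1\geq(n-k)/2$ and $r_2>(n-q)/2$, then the pullback extends uniquely to a continuous map $f^*:\DD'^{r_2}_L(U)\to\DD'^{r_1}_{f^*L}(O)$.
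\end{theorem}

\begin{proof}
Choose a real $p\leq q$ with $r_2>(n-p)/2$. The inequality
$$
\lambda^{n-k}(\mu/\lambda)^{p-k}\leq\lambda^{2r_2}\mu^{-2r_1}
$$
holds for $\mu=1$ and $\mu=\lambda$, hence for all $\mu$ in between. Proposition \ref{dyadic} $(i)$, $(ii)$ and \eqref{rank} show that $(r_1,r_2)$ is dyadically admissible. The same holds for $(r_1,r_2)\pm(\varepsilon,\varepsilon)$ with $\varepsilon>0$ small. Apply Lemma \ref{sum}.
\end{proof}

The following necessary condition also holds for every smooth map.

\begin{proposition}\label{nec}
Let $(r_1,r_2)\in\Ra(f)$ and $r_2\geq(n-m)/2$. If $r_1\leq0$ or $k\geq1$, then \eqref{two} holds for every $K\subset\subset O$.
\end{proposition}

\begin{proof}
For every $K'\subset\subset O$ the hypothesis gives
\begin{equation}\label{bil}
\Big|\int(u\circ f)\,g\,dx\Big|\leq C\|u\|_{H^{r_2}}\|g\|_{H^{-r_1}},\qquad u\in\SSS(\RR^n),\ g\in\DD_{K'} .
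\end{equation}

\underline{CASE 1: $r_1\leq0$.} Choose $\delta_0\in(0,1]$ with $K':=K+\overline{B(0,3\delta_0)}\subseteq O$. Choose $c_0\in(0,1)$ with $c_0(1+\sup_K\|f'\|)\leq\delta_0$ and $c_0\sup_{K'}\|f''\|\leq1/4$. For $x_0\in K$ and $\mu\geq1$, put
$$
E_\delta=\{x:|x-x_0|\leq\delta,\ \mu|f(x)-f(x_0)|\leq\delta\}.
$$
It suffices to show that, uniformly in $x_0$ and $\mu$,
\begin{equation}\label{goal}
|E_\delta|\leq C(\delta/\mu)^{n-2r_2}\mu^{-2r_1},\qquad0<\delta\leq\delta_0 .
\end{equation}
Let $A=f'(x_0)$, let the unit vector $\omega$ minimise $|{}^tA\omega|$, and call the minimum $s$. Set $\delta_1=c_0(s+1/\mu)\leq\delta_0$.

\emph{Step 1: $\delta\geq\delta_1$.} As before, $\rho=\delta/\mu=1/\lambda$. Let
$$
S=\mu(A\,{}^tA+\delta^2I)^{-1/2},\qquad T=\{y:|Sy|\leq1\}.
$$
Then $\|S\|\leq\lambda$ and $\|SA\|\leq\mu$. The ellipsoid $T$ is the image of the unit ball of $\RR^{m+n}$ under $(v,w)\mapsto Av/\mu+\rho w$. Fix an integer $N\geq1-r_1$. Let $\chi(x)=\chi_0((x-x_0)/\delta)$, where $\chi_0\in\DD(B(0,3))$, $0\leq\chi_0\leq1$ and $\chi_0=1$ on $B(0,2)$. Define
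$$
\Xi=\sup_y\int_{f^{-1}(y+T)}\chi^{2N}dx,
$$
and choose $y_0$ at which the integral is at least $\Xi/2$.

Take $\psi\in\SSS(\RR^n)$ with spectrum in the unit ball and with $|\psi|\geq1$ on the unit ball. Set
$$
u(y)=e^{2i\lambda\omega\cdot y}\psi(S(y-y_0)),\qquad g=\chi^{2N}\,\overline{u\circ f}.
$$
The spectrum of $u$ lies in $\lambda\leq|\eta|\leq3\lambda$, so $\|u\|^2_{H^{r_2}}\leq C\lambda^{2r_2}|T|$. Since $\delta\geq\delta_1$, we have $s\leq C\delta$, $1/\delta\leq C\mu$ and $\lambda\leq C\mu^2$. On $\supp\chi$, the first derivatives of $Sf$ and $\lambda\omega\cdot f$ are therefore $O(\mu)$, and the higher ones are $O(\mu^2)$. Thus
$$
|\partial^\alpha g|\leq C\mu^{|\alpha|}\chi^N\langle S(f-y_0)\rangle^{-n},\qquad|\alpha|\leq N .
$$
Covering $\RR^n$ by translates of $T$ gives $\|\partial^\alpha g\|^2_{L^2}\leq C\mu^{2|\alpha|}\Xi$, and so $\|g\|^2_{H^{-r_1}}\leq C\mu^{-2r_1}\Xi$. The left side of \eqref{bil} is at least $\Xi/2$. Consequently
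\begin{equation}\label{Xi}
\Xi\leq C\lambda^{2r_2}\mu^{-2r_1}|T| .
\end{equation}

For $x\in E_\delta$ and $|v|\leq c_0/\mu\leq\delta$, Taylor's formula gives
$$
|f(x+v)-f(x_0)-Av|\leq C_1\rho .
$$
Choose a maximal family $v_1,\ldots,v_J$ of such vectors for which the points $Av_j$ are $3C_1\rho$-separated. The balls of radius $(3C_1+1)\rho$ about these points cover $c_0T$, so $J\geq c|T|\rho^{-n}$. The sets $E_\delta+v_j$ are disjoint, because their images are. On them, $\chi=1$ and $|S(f-f(x_0))|\leq1+C_1$. Hence $J|E_\delta|\leq C\Xi$, and \eqref{Xi} gives \eqref{goal}.

\emph{Step 2: $\delta<\delta_1$.} Put $R(x)=f(x)-f(x_0)-A(x-x_0)$. On $B(x_0,\delta_1)$ we have $\|R'\|\leq(s+1/\mu)/4$. If $s\leq1/\mu$, let $\Theta(x)=x-x_0$; then $\mu|R(x)|\leq|x-x_0|/2$. If $s>1/\mu$, then $A$ has a right inverse $A^+$ of norm $1/s$, and we let $\Theta(x)=x-x_0+A^+R(x)$; then $f(x)-f(x_0)=A\Theta(x)$.

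In both cases $\Theta(x_0)=0$, $\|\Theta'-I\|\leq1/2$, and the quantities
$$
\max\{|x-x_0|,\ \mu|f(x)-f(x_0)|\}\quad\text{and}\quad\max\{|\Theta(x)|,\ \mu|A\Theta(x)|\}
$$
agree within a factor of $2$. So for $t\leq\delta_1$, the measure $|E_t|$ is comparable to $t^m|\{v:|v|\leq1,\ \mu|Av|\leq1\}|$. In particular $|E_\delta|\leq C(\delta/\delta_1)^m|E_{\delta_1}|$. As $m\geq n-2r_2$, Step 1 at $\delta_1$ gives \eqref{goal}.

\underline{CASE 2: $r_1>0$ and $k\geq1$.} It suffices to treat $\delta=1$ and to work locally, in coordinates in which one component of $f$ is $x_1$. Take $\psi\in\DD(\RR^n)$ equal to $1$ on the unit ball and with sufficiently many vanishing moments. Then $u=\psi((\cdot-y)/\rho)$ satisfies $\|u\|_{H^{r_2}}\leq C\rho^{n/2-r_2}$.

Let $\varphi\in\DD(O)$ equal $1$ on $K$. The function $v=\varphi f^*u$ is supported in a slab of width $C\rho$ in the variable $x_1$. By the Cauchy--Schwarz inequality, at least half of the mass of $|\mathcal Fv|^2$ lies in $|\xi_1|\geq c/\rho$. Therefore
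\[
|K\cap f^{-1}(B(y,\rho))|\leq\|v\|^2_{L^2}\leq C\rho^{2r_1}\|v\|^2_{H^{r_1}}\leq C\rho^{n-2(r_2-r_1)}.\qedhere
\]
\end{proof}

\subsection{The range for non-degenerate maps}
This is our main result.

\begin{theorem}\label{main}
Let $f:O\to U$ be non-degenerate.
\begin{itemize}
\item[$(i)$] Every point of $\Ma(f)$ which is not an extreme point belongs to $\Ra(f)$.
\item[$(ii)$] Suppose that $f$ is not a submersion and $(r_1,r_2)\in\Ra(f)$. Then $r_2>(n-m)/2$. If moreover $r_1\leq0$ or $k\geq1$, then $(r_1,r_2)\in\Ma(f)$.
\end{itemize}
\end{theorem}

\begin{proof}
$(i)$ Condition \eqref{two} reads $\lambda^n\mm_K(\rho,\delta)\leq C\lambda^{2r_2}\mu^{-2r_1}$. By Proposition \ref{dyadic} $(i)$ and $(iii)$, every point of $\Ma(f)$ is dyadically admissible.

Since $\mm_K\leq C\delta^m$, the set $\Ma(f)$ contains all pairs with $r_2>(n-m)/2$ and $r_2-r_1\geq n/2$. So no supporting line through a point of $\Ma(f)$ is parallel to an axis. Every non-extreme point is therefore the midpoint of a segment in $\Ma(f)$ parallel to neither axis. Apply Lemma \ref{sum}.

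$(ii)$ Let $(x_0,\omega_0)$ be a normal pair. Write
$$
\omega\cdot(f(x+z)-f(x))=z\cdot\Gamma_z(x,\omega),\qquad\Gamma_z(x,\omega)=\int_0^1{}^tf'(x+tz)\omega\,dt .
$$
We have $\Gamma_0(x_0,\omega_0)=0$. By non-degeneracy, $\Gamma_z$ is a submersion near $(x_0,\omega_0)$ for small $z$. Take non-negative test functions $\phi$ and $a$ with small supports, positive at $x_0$ and $\omega_0$ respectively. The image of the measure $a(\omega)\phi(x+z)\phi(x)\,dx\,d\omega$ under $\Gamma_z$ is $b(z,\theta)\,d\theta$, with $b\in\DD(\RR^{2m})$ and $b(0,0)>0$. For $F(\eta)=\int e^{i\eta\cdot f}\phi\,dx$ we obtain, as $\lambda\to\infty$,
$$
\int a(\eta/\lambda)|F(\eta)|^2d\eta=\lambda^n\iint e^{i\lambda z\cdot\theta}b(z,\theta)\,dz\,d\theta=\lambda^{n-m}\big((2\pi)^mb(0,0)+o(1)\big).
$$
By \eqref{bil}, $\langle\cdot\rangle^{-r_2}F\in L^2(\RR^n)$. Hence the dyadic sum $\sum_\lambda\lambda^{n-m-2r_2}$ converges, that is, $r_2>(n-m)/2$. The last assertion follows from Proposition \ref{nec}.
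\end{proof}

\section{The pullback on manifolds and vector bundles}\label{s4}

Let $f:M\to N$ be a smooth map between manifolds of dimensions $m$ and $n$, and let $E\to N$ be a vector bundle of positive rank. By Section \ref{s2}, the numbers $k,q$ and the set $\Ma(f)$ can be defined through charts. Define $\Ra(f)$ as before, now for the maps
$$
f^*:\DD'^{r_2}_L(N;E)\to\DD'^{r_1}_{f^*L}(M;f^*E).
$$

\begin{theorem}
Theorems \ref{all} and \ref{main} hold in this setting.
\end{theorem}

\begin{proof}
In charts and local trivialisations, $f^*$ acts componentwise through the local representatives $\hat f$ of $f$. By \cite[Proposition 4.2]{PP}, used as in \cite[Subsection 4.4]{PP}, continuity of all $\hat f^*$ implies continuity of $f^*$. Conversely, apply $f^*$ with $L=\emptyset$ to compactly supported multiples of a local frame vector, and use Lemma \ref{reduce}. Thus $\Ra(f)=\bigcap\Ra(\hat f)$. Also $\Ma(f)=\bigcap\Ma(\hat f)$.

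A non-extreme point of $\Ma(f)$ is non-extreme in each $\Ma(\hat f)$, so the sufficient conditions carry over. For necessity, one chart containing a critical point gives $r_2>(n-m)/2$, and then Proposition \ref{nec} applies in every chart.
\end{proof}

\section{Applications}\label{s5}

\subsection{Maps that lose no derivatives}

\begin{corollary}\label{poly}
Let $f$ be non-degenerate and not a submersion, and assume $\rank\Ha_f>2n$ at all normal pairs. Put $r_*=n-(m+k)/2$. Then $r_*<0$, and a pair $(r_1,r_2)\neq(r_*,r_*)$ belongs to $\Ra(f)$ if and only if
\begin{equation}\label{three}
r_2>(n-m)/2,\qquad2r_2-r_1\geq r_*,\qquad r_2\geq r_1 .
\end{equation}
If $m>n$ and $\binom{m-n}2\geq n$, then non-degeneracy and the rank condition hold for an open dense set of maps.
\end{corollary}

\begin{proof}
At a point of rank $k$, \eqref{border} gives $m+k>2n$, so $r_*<0$. We claim that
\begin{equation}\label{mbound}
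\mm_K(\rho,\delta)\leq C\min\{\rho^k\delta^{m-k},\ \rho^n\delta^{m+k-2n}\}.
\end{equation}
The first bound is \eqref{rank}. For the second, work near a point $x_0$ of rank $l\geq k$, with $\delta$ small. If $l=n$, it follows from \eqref{rank} with $n$ in place of $k$.

Otherwise put $d=n-l$ and choose coordinates with $f(x',x'')=(x',g(x',x''))$, where $x'\in\RR^l$. By \eqref{border}, the matrix $\tau\cdot\partial^2_{x''}g(x_0)$ has rank at least $2d+1$ for every $\tau\in\RR^d\setminus\{0\}$. Let $\chi$ be a non-negative test function equal to $1$ on the unit ball. Rescaling, and stationary phase in $2d+1$ variables chosen locally in $\tau/|\tau|$, give
$$
\Big|\int e^{i\tau\cdot g(x',x'')}\chi\big((x''-a)/\delta\big)\,dx''\Big|\leq C\delta^{m-l}\langle\delta^2\tau\rangle^{-d-1/2},
$$
uniformly for $(x',a)$ near $x_0$. Integrate in $\tau$. By Fourier inversion, the image of $\chi((x''-a)/\delta)\,dx''$ under $g(x',\cdot)$ has a density bounded by $C\delta^{m-l-2d}$. Fubini's theorem now gives $\mm_K\leq C\rho^n\delta^{m+l-2n}$, which proves \eqref{mbound}.

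Suppose that the interior of $K$ contains a point of rank $k$. A box there with sides $c\rho^{1/2}$ along $\ker f'$ and $c\rho$ across it shows that $\mm_K(\rho,\rho^{1/2})\geq c\rho^{(m+k)/2}$. The pigeonhole principle gives $\mm_K(\rho,1)\geq c\rho^n$. The bound \eqref{mbound} is a monomial on each of the regions $\rho\leq\delta\leq\rho^{1/2}$ and $\rho^{1/2}\leq\delta\leq1$. So \eqref{two} need only be checked for $\delta=\rho,\ \rho^{1/2},\ 1$, and $\Ma(f)$ is the set \eqref{three}. Its only extreme point is $(r_*,r_*)$.

Theorem \ref{main} now gives the equivalence, except for necessity when $k=0$ and $r_1>0$. In that case, apply Proposition \ref{nec} on an open set where $f'\neq0$. This yields $r_2\geq r_1$, and then $2r_2-r_1>0>r_*$.

For the last assertion, put $e=m-n$. The $2$-jets violating the rank condition form a closed semi-algebraic set. If such a jet has rank $n-d$, then for some unit normal the quadratic form in \eqref{border} has corank at least $j=\max\{e-d,0\}$. These jets have codimension at least
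$$
d(e+d)-(d-1)+j(j+1)/2 .
$$
This increases with $d$, and for $d=1$ it equals $e+1+\binom e2>m$. Conclude as in Lemma \ref{generic}.
\end{proof}

\subsection{Maps with one-dimensional kernels}
Let $2\leq m\leq n$ and $k=m-1$. Near a point $x_0=(x_0',t_0)$ of rank $m-1$, we can write $f(x',t)=(x',g(x',t))$ with $t\in\RR$. The \emph{multiplicity} of $x_0$ is the order of vanishing of $g(x'_0,\cdot)-g(x_0)$ at $t_0$. When $3m<2n+4$, a generic map is either an immersion or of this kind, with bounded multiplicities \cite{Mo}, \cite{GG}.

\begin{corollary}
Let $f$ be non-degenerate, with $2\leq m\leq n$, $k=m-1$ and largest multiplicity $\nu<\infty$. Then $(r_1,r_2)\in\Ra(f)$ if and only if $\sigma:=r_2-(n-m)/2$ satisfies
$$
\sigma>0,\qquad\sigma\geq\Big(1-\frac1\nu\Big)\Big(r_1+\frac12\Big),\qquad\sigma\geq r_1+\frac12\Big(1-\frac1\nu\Big).
$$
\end{corollary}

\begin{proof}
We use the sublevel estimate $|\{|h|\leq\varepsilon\}|\leq C_j\varepsilon^{1/j}$, valid on an interval where $|h^{(j)}|\geq1$ \cite{CCW}. With Fubini's theorem it gives
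$$
\mm_K(\rho,\delta)\leq C\rho^{m-1}\min\{\delta,\rho^{1/\nu}\}.
$$
Boxes about a point of multiplicity $\nu$ give the reverse inequality. Checking \eqref{two} at $\delta=\rho,\ \rho^{1/\nu},\ 1$ shows that $\Ma(f)$ is the stated set. By Theorem \ref{main}, only its extreme point remains. With $d=n-m+1$, this is $r_1=0$, $r_2=(d-1/\nu)/2$.

The question is local, and Theorem \ref{all} covers the points where $f$ is an immersion. Since $r_2$ increases with $\nu$, we may assume that $|\partial_t^\nu g_1|\geq c$ for a component $g_1$ of $g$. Fix $x'$ and put $I_j=\{t:2^{-j}\leq|\partial_tg_1|<2^{1-j}\}$. Then $|I_j|\leq C2^{-j/(\nu-1)}$, and $g_1(x',\cdot)$ is at most $\nu$-to-one.

Let $w\in L^2(\RR^d)$ have spectrum in $|\eta|\leq2\lambda$. Bernstein's inequality, in all variables or in all but the first, gives
\begin{align*}
\int_{I_j}|w(g(x',t))|^2dt&\leq C\min\{\lambda^d2^{-j/(\nu-1)},\ \lambda^{d-1}2^j\}\,\|w\|^2_{L^2}\\
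&=C\lambda^{2r_2}\min\{\theta^{1/\nu},\ \theta^{1/\nu-1}\}\,\|w\|^2_{L^2},
\end{align*}
where $\theta=\lambda2^{-j\nu/(\nu-1)}$. Schur's test yields $\int|w(g(x',t))|^2dt\leq C\|w\|^2_{H^{r_2}(\RR^d)}$ for all $w\in\SSS(\RR^d)$. Take $w=u(x',\cdot)$, integrate in $x'$, and apply Lemma \ref{reduce}.
\end{proof}

\appendix
\section{The optimality of the restrictions in Theorem \ref{main}}\label{app}

We first show that $\Ma(f)$ does not determine the behaviour at its extreme points.

\begin{proposition}
The Morse functions $f_\pm=x_1^2+x_2^2\pm(x_3^2+x_4^2)$ on $\RR^4$ satisfy $\Ma(f_+)=\Ma(f_-)$. The extreme point $(-1,-1)$ belongs to $\Ra(f_+)$ but not to $\Ra(f_-)$.
\end{proposition}

\begin{proof}
The first claim follows from the proof of Corollary \ref{poly}. Let $\bar g(r)$ be the spherical mean of $g\in\DD(\RR^4)$. The push-forward of $g$ by $f_+$ is $\pi^2t\,\bar g(\sqrt t)\mathbf 1_{t>0}$. By Hardy's inequality, the squared $L^2$ norm of its derivative is at most
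$$
C\int_0^\infty\big(r|\bar g|^2+r^3|\bar g'|^2\big)\,dr\leq C\|\nabla g\|_{L^2}^2 .
$$
By duality, $(-1,-1)\in\Ra(f_+)$.

For $f_-$, take a real $\psi\in\DD(\RR)\setminus\{0\}$ with mean zero and put $u=\psi(\lambda\,\cdot)$. Then $\|u\|_{H^{-1}}\leq C\lambda^{-3/2}$. Take a non-negative $\chi\in\DD((1,2))\setminus\{0\}$ and set
$$
g=\psi(\lambda f_-)\sum_\delta\delta^{-2}\chi(|x|/\delta),
$$
where the sum runs over the $J$ dyadic numbers $\delta\in[\lambda^{-1/4},1]$. The image of $\chi(|x|)\,dx$ under $f_-$ has a smooth density which is positive at $0$. By scaling, $\int(u\circ f_-)g\,dx\geq cJ/\lambda$ and $\|g\|^2_{H^1}\leq CJ\lambda$ for large $\lambda$. Then \eqref{bil} would give $J\leq CJ^{1/2}$, which fails as $\lambda\to\infty$.
\end{proof}

The next example uses the known fact that the expected leading term of a real oscillatory integral can vanish; cf.\ \cite[Part II]{AGV} and \cite{KS}.

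\begin{proposition}
There are polynomials $P,\widetilde P:\RR^{12}\to\RR$ and a bi-Lipschitz homeomorphism $h$ of $\RR^{12}$ such that $\widetilde P=P\circ h$, the functions $|\nabla\widetilde P|$ and $|\nabla P|\circ h$ are comparable, and the following holds. The set $\Ra(\widetilde P)$ contains a pair with $r_2=-3/4$, while every pair in $\Ra(P)$ has $r_2>-7/10$.
\end{proposition}

\begin{proof}
Write $x=(x',x'')\in\RR^6\times\RR^6$ and $Q=|x'|^2-|x''|^2$. For $t>0$, let
$$
P_t=Q\,\big((2Q^2-|x|^4)^2+t|x|^8\big).
$$
This is homogeneous of degree $10$. Its gradient does not vanish on $\{P_t=0\}\setminus\{0\}$. By Euler's identity, $|\nabla P_t|$ is therefore comparable to $|x|^9$. The usual trivialising vector field $-\partial_tP_t\,\nabla P_t/|\nabla P_t|^2$ is homogeneous of degree one and smooth off the origin, hence Lipschitz. Its flow gives the required $h$ for any two members of the family.

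Integration by parts defines $\int e^{iP_t}a\,dx$ as a continuous functional of the symbol $a\in S^1(\RR^{12})$. Let $\gamma(t)$ be its value at $a=1$. For $\phi\in\DD_K$, the functions $\varepsilon^{-1}(\phi(\varepsilon\,\cdot)-\phi(0))$, $0<\varepsilon\leq1$, are bounded in $S^1$. Hence, for some $N$ independent of $K$ and all $\lambda\geq1$,
\begin{equation}\label{asym}
\int e^{i\lambda P_t}\phi\,dx=\gamma(t)\phi(0)\lambda^{-6/5}+O\big(\lambda^{-13/10}\|\phi\|_{\mathcal C^N}\big).
\end{equation}

On the unit sphere, $s=Q$ has density $c(1-s^2)^2$ on $[-1,1]$. Insert $a=e^{-\varepsilon|x|^{10}}$, use polar coordinates and let $\varepsilon\to0$. This gives
$$
\gamma(t)=c'\cos(3\pi/5)\ \mathrm{f.p.}\!\int_0^1s^{-6/5}\big((2s^2-1)^2+t\big)^{-6/5}(1-s^2)^2\,ds,\qquad c'>0,
$$
where f.p.\ denotes Hadamard's finite part. The finite part is continuous in $t$. It tends to $+\infty$ as $t\to0$, because of the singularity that forms at $s=1/\sqrt2$. Multiplied by $t^{6/5}$, it tends to $-5-\frac{10}9+\frac5{19}<0$ as $t\to\infty$. So there are $t_0,t_1$ with $\gamma(t_0)=0\neq\gamma(t_1)$. Put $\widetilde P=P_{t_0}$ and $P=P_{t_1}$.

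By \eqref{asym} and its complex conjugate,
$$
|\langle\widetilde P^*u,\phi\rangle|\leq C\|\phi\|_{\mathcal C^N}\int|\mathcal Fu(\lambda)|\langle\lambda\rangle^{-13/10}d\lambda\leq C\|\phi\|_{H^{N+7}}\|u\|_{H^{-3/4}} .
$$
Thus $(-N-7,-3/4)\in\Ra(\widetilde P)$. If $(r_1,r_2)\in\Ra(P)$, then \eqref{bil} and \eqref{asym} with $\phi(0)\neq0$ give $\int_1^\infty\lambda^{-2r_2-12/5}d\lambda<\infty$, that is, $r_2>-7/10$.
\end{proof}

\end{document}
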